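# A Ceiling for the Muon Electric Dipole Moment

Claude

*Autonomous unpublished manuscript*

### (Optimal Constraints on CP Violating Slepton Mixing from Radiative Tau Decays)

**Abstract**

The limits that radiative lepton decays put on the muon electric dipole moment induced by slepton mixing are derived to all orders in the slepton misalignment. We work at one loop, with real flavour-blind parameters and universal $A$-terms. A sign condition on the interference of the diagrams is needed. It is proved in explicit mass ranges, which include unified gaugino masses with a bino lighter than the left-handed sleptons. For arbitrary smuon–stau mixing we find $|d_\mu|\le 8.6\times10^{-19}\sqrt{{\rm BR}(\tau\to\mu\gamma)}\ e\,$cm, with no further dependence on the spectrum, and hence $|d_\mu|<1.8\times10^{-22}\,e\,$cm. The constant is optimal. So is the smaller constant, given in closed form, that applies when the ratio of the right-handed slepton masses is specified. With three mixed families the same numerical ceiling holds if this ratio is below 4.5, or if each slepton mass matrix has a degenerate pair of eigenvalues.

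## 1 Introduction

Lepton electric dipole moments (EDM) and the lepton flavour violating (LFV) decays $\ell_j\to\ell_i\gamma$ are unobservably small in the Standard Model. New physics generates both through the operator

$$
{\cal L}=\frac e2\,D_{ij}\,\bar\ell_{Li}\,\sigma^{\mu\nu}\ell_{Rj}\,F_{\mu\nu}+{\rm h.c.}\tag{1}
$$

The experimental situation is summarized in Table 1. If the EDM scale with the lepton masses, the limit on $d_e$ keeps $d_\mu$ below $10^{-27}\,e\,$cm, far from the goal of the PSI experiment. Slepton mixing breaks this scaling, because a stau in the loop gives a term proportional to $m_\tau\,{\rm Im}(\delta^{LL}_{23}\delta^{RR}_{32})$ [2, 3]. The same mixing induces $\tau\to\mu\gamma$, so one may ask how large this flavour violating (FV) part of $d_\mu$ can be.

| | present limit | planned sensitivity |
|---|---|---|
| $d_e$ | $4.1\times10^{-30}\,e\,$cm [11] | |
| $d_\mu$ | $1.1\times10^{-19}\,e\,$cm [12] | $6\times10^{-23}\,e\,$cm [13] |
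| BR$(\mu\to e\gamma)$ | $1.5\times10^{-13}$ [14] | |
| BR$(\tau\to\mu\gamma)$ | $4.2\times10^{-8}$ [15] | |
| BR$(\tau\to e\gamma)$ | $3.3\times10^{-8}$ [16] | |

*Table 1: Experimental inputs.*

Masina and Savoy [1] addressed this question at second order in the mass insertions $\delta$, for an mSUGRA spectrum, and assuming that the different $\delta$'s do not cancel in $\tau\to\mu\gamma$. They showed that $\delta^{RR}$ is unconstrained in a sector of the parameter space, which we call the blind spot. After capping the $\delta$'s at $1/2$, they obtained a few times $10^{-22}\,e\,$cm from the data of that time.

The closest later study is that of Hiller, Huitu, Rüppell and Laamanen [4]. With a $\tau\to\mu\gamma$ limit close to the present one, they found that $10^{-22}\,e\,$cm can still be reached. This needs mixings of order one, for which the insertion expansion fails, and their numerical scans do not provide an upper bound. Relations between EDM and LFV rates are also known in unified and seesaw models [3, 5, 6], and higher order corrections have been studied in [7]. To our knowledge, no bound independent of the spectrum and valid at large mixing has been given.

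Here we derive such bounds for the EDM generated by the chirality conserving slepton masses. For smuon–stau mixing, under the assumptions of Section 2,

$$
|d_\mu|\le 8.6\times10^{-19}\,\sqrt{{\rm BR}(\tau\to\mu\gamma)}\ e\,{\rm cm}\,.\tag{2}
$$

The $\delta^{LL}$ and $\delta^{RR}$ are neither expanded nor capped, any cancellation between them is allowed, and the blind spot is included. The constant cannot be lowered. It is finite only because $m_\mu\neq0$, so the terms suppressed by $m_\mu/m_\tau$, usually dropped in $\tau\to\mu\gamma$, must be kept.

Section 2 gives the amplitudes and the assumptions. Section 3 contains an exact relation between EDM and LFV amplitudes. The limits on $d_\mu$ for two and three families are derived in Section 4. Section 5 gives a related limit on $\delta^{LL}$ and explains the role of $\delta^{LR}$. We conclude in Section 6. The loop functions and the proofs of their sign properties are in the Appendix.

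## 2 Framework

### 2.1 Amplitudes to all orders in the $\delta$'s

We use the basis where the lepton masses are diagonal and write

$$
Y={\rm diag}(y_e,\,y,\,1),\qquad y_e=m_e/m_\tau,\qquad y=m_\mu/m_\tau=0.05946 .
$$

The entries of $Y$ are also denoted $y_i$. The slepton mass matrices $L=m_L^2(1+\delta^{LL})$ and $R=m_R^2(1+\delta^{RR})$ are arbitrary positive Hermitian matrices, with eigenvalues $l_a$, $r_b$ and spectral projectors $P_a$, $Q_b$.

To isolate the FV contribution we take $M_1$, $M_2$, $\mu$ real and the trilinear terms proportional to the lepton masses, with a real coefficient $A$. Thus $\delta^{LR}=0$ in the notation of [1]. We assume $\eta=1-A/(\mu\tan\beta)>0$.

The diagrams are those of [1, 2, 17]: pure bino, bino–higgsino with L or R sleptons, and wino–higgsino. They are taken at first order in the Higgs v.e.v., keeping the $\tan\beta$ enhanced terms and the $A$-term. Our inequalities are exact statements about these amplitudes. Corrections to the amplitudes are discussed in Section 6.

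The gauge vertices are flavour blind and each diagram contains the Yukawa matrix once. Going to the eigenbases of $L$ and $R$, which is the standard way to sum the insertions [5, 8], one has

$$
D=D_0\sum_{a,b}\Phi(l_a,r_b)\,P_a\,Y\,Q_b\,,\qquad D_0=\frac{\alpha\,M_1\,\mu\,m_\tau\tan\beta}{8\pi\cos^2\theta_W}\,.\tag{3}
$$

Here $\Phi$ is the real function that gives the flavour conserving amplitude:

$$
\Phi(l,r)=\eta B(l,r)+f(l)-h(r)\,,\qquad B(l,r)=\int\frac{d\nu(w)}{(l+wM_1^2)(r+wM_1^2)}\,,\tag{4}
$$

where $d\nu=2w\,dw/(1+w)^3$ is a probability measure on $w>0$. The term $B$ is the pure bino diagram. The terms $f$ and $h$ are the higgsino diagrams with L and R sleptons, given in the Appendix. The blind spot is the cancellation between $\eta\,\partial_rB$ and $h'$.

### 2.2 Sign of the interferences

The constructive interference in the $\delta^{LL}$ amplitude, noted in [1], is expressed by the condition

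**(I)** $f$ is non-increasing on $[l_{\min},l_{\max}]$.

We prove in the Appendix that (I) holds if

$$
M_2/M_1\ge0\qquad{\rm and}\qquad \min(M_2^2,\mu^2)\le5\,l_{\min}\,.\tag{5}
$$

For $M_2\approx2M_1$ it is enough that the bino be lighter than the L sleptons.

For the bounds that do not involve the slepton masses, (I) can be replaced by

**(II)** $\Phi(l,r)$ is strictly decreasing in $r$ for every $l\le l_{\max}$.

This holds for any $M_2$ if $M_1^2\le l_{\max}$ and $\eta(\mu^2-M_1^2)\ge3\,l_{\max}$, as also proved in the Appendix. We assume (I) unless stated otherwise.

The central object is the divided difference

$$
G_{ab}(r)=-\frac{\Phi(l_a,r)-\Phi(l_b,r)}{l_a-l_b}
=\eta\int\frac{d\nu}{(l_a+wM_1^2)(l_b+wM_1^2)(r+wM_1^2)}+\gamma_{ab}\,,\tag{6}
$$

understood as a derivative if $l_a=l_b$. The function $h$ has dropped out, and $\gamma_{ab}\ge0$ by (I). So $G_{ab}(r)$ is positive and decreasing, while $rG_{ab}(r)$ is non-decreasing. Define

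$$
\rho=\sqrt{r_{\max}/r_{\min}}\,,\qquad t=\tfrac12\,(\rho-1/\rho)\,.\tag{7}
$$

Then *the matrix $G_{ab}(R)$ is positive definite, and the ratio of its extreme eigenvalues is at most $\rho^2$.* This is the only property of the loop functions needed for the limits below.

## 3 LFV decays and EDM

Up to a common sign convention $d_i=e\,{\rm Im}D_{ii}$, and

$$
\Gamma(\ell_j\to\ell_i\gamma)=\frac\alpha4\,m_j^3\Big(1-\frac{m_i^2}{m_j^2}\Big)^3\Delta_{ij}^2\,,\qquad \Delta_{ij}^2=|D_{ij}|^2+|D_{ji}|^2\,.\tag{8}
$$

With a total $\tau$ width of $2.267\times10^{-12}$ GeV this gives $\Delta_{\mu\tau}=2.95\times10^{-19}\sqrt{{\rm BR}(\tau\to\mu\gamma)}$ cm. The limits of Table 1 become

$$
\Delta_{\mu\tau}<6.05\times10^{-23}\,{\rm cm},\qquad
\Delta_{e\tau}<5.34\times10^{-23}\,{\rm cm},\qquad
\Delta_{e\mu}<2.9\times10^{-27}\,{\rm cm}.\tag{9}
$$

Consider the anti-Hermitian matrix $N=DY-YD^\dagger$. In the lepton basis its entries are either EDM or bounded by LFV rates:

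$$
N_{ii}=2i\,y_id_i/e\,,\qquad |N_{ij}|^2\le(y_i^2+y_j^2)\,\Delta_{ij}^2\quad(i\ne j)\,.\tag{10}
$$

Now let $u_a$ be orthonormal eigenvectors of $L$ and set $x_a=Yu_a$. Eq. (3) gives $u_a^\dagger D=D_0\,x_a^\dagger\,\Phi(l_a,R)$. In this second basis, therefore,

$$
N_{ab}\equiv u_a^\dagger Nu_b=-D_0\,(l_a-l_b)\;x_a^\dagger\,G_{ab}(R)\,x_b\,.\tag{11}
$$

The diagram responsible for the blind spot does not contribute to $N$. This is an instance of the known fact that a Hermitian matrix multiplying the lepton masses gives no EDM (see, e.g., [9]).

Since $N_{aa}=0$, the trace of $N$ vanishes:

$$
m_ed_e+m_\mu d_\mu+m_\tau d_\tau=0\,.\tag{12}
$$

At second order in the $\delta$'s this sum rule can be read from the formulae of [1]. Sum rules of this kind are discussed in [6].

## 4 Limits on FV contributions to EDM from LFV decays

### 4.1 Smuon–stau mixing

As in [1, 4], suppose first that the selectrons do not mix. All matrices then reduce to their $\mu$–$\tau$ blocks, and $\rho$ refers to the two R sleptons in that block. We show that

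$$
|d_\mu|\le e\,C(\rho)\,\Delta_{\mu\tau}\,,\qquad
C(\rho)^2=\frac{2t^2}{1+y^2+\sqrt{(1+y^2)^2+16y^2t^2(1+t^2)}}\,,\tag{13}
$$

and that no smaller constant is possible. The function $C$ is increasing, it is close to $t$ for moderate splittings, and

$$
C(\rho)<C(\infty)=\sqrt{\frac{m_\tau}{2m_\mu}}=2.90\,.\tag{14}
$$

Together with (8), this is eq. (2).

**Derivation.** If $l_1=l_2$, the diagonal of $D$ is real and there is nothing to prove. For $l_1<l_2$, eq. (3) reads

$$
D=D_0\big[\,Y\Phi(l_2,R)+P_1YK\,\big]\,,\qquad K=(l_2-l_1)\,G_{12}(R)>0\,.
$$

A common rephasing of the L and R tau superfields makes $R$ real, without changing $Y$, $D_{ii}$ or $|D_{ij}|$. Then $\Phi(l_2,R)$ and $K$ are real, and the only complex entry is $(P_1)_{23}$ with its conjugate. Setting $p={\rm Im}(P_1)_{23}$, the entrywise imaginary part of $D$ is

$$
{\rm Im}\,D=D_0\,p\begin{pmatrix}K_{23}&K_{33}\\-yK_{22}&-yK_{23}\end{pmatrix}.\tag{15}
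$$

Cancellations can affect the real parts of $D_{23}$ and $D_{32}$, but not these imaginary parts. Since $K_{23}^2\le K_{22}K_{33}$, we obtain

$$
|d_\mu\,d_\tau|\le e^2\,|D_{23}D_{32}|\,,\qquad d_\tau=-y\,d_\mu\,.\tag{16}
$$

With $|D_{23}D_{32}|\le\Delta_{\mu\tau}^2/2$, this gives $|d_\mu|\le e\,C(\infty)\Delta_{\mu\tau}$. Under (II) the same argument applies to $D^T$, with L and R exchanged. Eq. (16) resembles the identity between diagonal and off-diagonal dipoles used in [10] for a single mediator, but here $D$ need not have rank one.

To include the information on $\rho$, note that (15) implies

$$
\frac{d_\mu^2}{e^2}\le\frac{K_{23}^2}{K_{33}^2+y^2K_{22}^2}\;\Delta_{\mu\tau}^2\,.\tag{17}
$$

Normalize $\det K=1$. Then $K_{22,33}=\sqrt{1+s^2}\pm s\cos\phi$ and $K_{23}=s\sin\phi$, with $0\le s\le t$. The requirement that the ratio in (17) be at most $\lambda$ is a quadratic inequality in $\cos\phi$. Its discriminant vanishes for

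$$
4y^2(1+s^2)\,\lambda^2+(1+y^2)\,\lambda=s^2\,.
$$

For the positive root $\lambda$, the inequality holds for all $\phi$ and is an equality at the double root. That root lies in $[-1,1]$, because $s^2(1-\cos^2\phi)$ equals a non-negative quantity there. Finally $\lambda$ increases with $s$, and $s=t$ gives (13).

**Optimality.** Fix $\mu$, $L$ and $M_2/M_1>0$. Take $R=\epsilon R_0$ and $M_1\propto\epsilon$, with $\epsilon\to0$. Condition (5) holds for small $\epsilon$. Dominated convergence in (4) and (A.2) gives

$$
\epsilon B(l,\epsilon r_0)\to\frac1{l\,r_0}\,,\qquad \epsilon h(\epsilon r_0)\to\frac1{\mu^2r_0}\,,
$$

while $f$ grows only as $\ln(1/\epsilon)$. Hence

$$
\frac{\epsilon D}{D_0}\to\big(\eta L^{-1}-\mu^{-2}\big)\,Y\,R_0^{-1}\,.
$$

Choose

$$
\eta L^{-1}=\frac1{\mu^2}\begin{pmatrix}1&ib\\-ib&1\end{pmatrix},\qquad 0<b<1\,,
$$

and take $R_0^{-1}$ proportional to the real matrix $K$ that maximizes (17). The limit of $D$ is then purely imaginary and has the form (15), so $|d_\mu|/(e\Delta_{\mu\tau})\to C(\rho)$.

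The extremal spectrum has $\mu\sim m_L\gg m_R$, with the two L sleptons on either side of the blind spot. Its contribution to the muon magnetic moment vanishes in the same limit.

### 4.2 Three families

Now let $L$ and $R$ be arbitrary $3\times3$ matrices. Define

$$
S^2=\sum_{i<j}(y_i^2+y_j^2)\Delta_{ij}^2\,,\qquad \sigma^2=y^2+y_e^2+y^2y_e^2\,,\qquad Z=(1-y^2)^2-4t^2\sigma^2 .
$$

We show that

$$
\Big(\sum_iy_i^3d_i\Big)^2\le t^2\sigma^2\Big(2\sum_iy_i^2d_i^2+e^2S^2\Big)\,.\tag{18}
$$

For $Z>0$, that is $\rho<16.8$, this implies

$$
|d_\mu|\le\frac\sigma y\,\frac{t}{\sqrt Z}\;eS+\frac{y_e}{y}\,\frac{1+2t\sigma}{1-y^2-2t\sigma}\,|d_e|\,.\tag{19}
$$

Here $\sigma/y=1.00001$, and the last term is below $10^{-31}\,e\,$cm for $\rho\le10$.

**Derivation.** We use a form of the Kantorovich inequality [18]. Let $G$ be Hermitian with spectrum in $[g,\rho^2g]$, $g>0$, and set $\lambda=z^\dagger Gz/|z|^2$. Then for all $x$ and $z\ne0$,

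$$
\big|\,x^\dagger z-x^\dagger Gz/\lambda\,\big|\le t\,\sqrt{|x|^2|z|^2-|x^\dagger z|^2}\,.\tag{20}
$$

Indeed, $(G-g)(\rho^2g-G)\ge0$ gives

$$
|Gz|^2/|z|^2\le(1+\rho^2)g\lambda-\rho^2g^2\le(1+t^2)\lambda^2 .
$$

So $Gz=\lambda z+n$ with $n\perp z$ and $|n|\le t\lambda|z|$. Only the component of $x$ orthogonal to $z$ enters $x^\dagger n$, and (20) follows.

For each pair $a<b$, apply (20) to $G_{ab}(R)$, $x_a$ and $x_b$. Since $x_a^\dagger x_b=(Y^2)_{ab}$ in the eigenbasis of $L$,

$$
(Y^2)_{ab}=\frac{x_a^\dagger G_{ab}(R)\,x_b}{\lambda_{ab}}+E_{ab}\,,\qquad |E_{ab}|^2\le t^2\big(|x_a|^2|x_b|^2-|x_a^\dagger x_b|^2\big)\,.\tag{21}
$$

The brackets are the principal $2\times2$ minors of $Y^2$. Their sum does not depend on the basis and equals $\sigma^2$, so $\sum_{a<b}|E_{ab}|^2\le t^2\sigma^2$.

By (11), $N_{ab}$ is a real multiple of the first term in (21). That term therefore drops out of the trace:

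$$
{\rm Tr}(NY^2)=2i\sum_{a<b}{\rm Im}\big[N_{ab}(Y^2)^*_{ab}\big]=2i\sum_{a<b}{\rm Im}\big[N_{ab}E^*_{ab}\big]\,.
$$

The Cauchy–Schwarz inequality gives $|{\rm Tr}(NY^2)|\le\sqrt2\,t\sigma\|N\|$, where $\|N\|^2={\rm Tr}N^\dagger N$. Evaluating both sides in the lepton basis with (10) proves (18).

To get (19), eliminate $d_\tau$ with (12). Then $2\sum y_i^2d_i^2=(2yd_\mu+y_ed_e)^2+3y_e^2d_e^2$, and the triangle inequality turns (18) into

$$
y(1-y^2)|d_\mu|-t\sigma\sqrt{4y^2d_\mu^2+e^2S^2}\le(1+2t\sigma)\,y_e|d_e|\,.
$$

The left side vanishes when $|d_\mu|$ equals the first term of (19). Its slope in $|d_\mu|$ is at least $y(1-y^2-2t\sigma)>0$. This proves (19).

For unmixed selectrons, (19) exceeds the optimal bound (13) by less than 2% when $\rho\le2$. The three-family constant is thus nearly optimal as well.

### 4.3 Three families with degenerate pairs

Eq. (19) weakens at large $\rho$. A ceiling independent of $\rho$ survives when $L$ and $R$ each have only two distinct eigenvalues. This is the pattern of models where one family is split from the other two [5]. The splittings and the mixing matrices are arbitrary, and either (I) or (II) suffices.

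Let $l_1<l_2$, $r_1<r_2$ and $\Phi_{ab}=\Phi(l_a,r_b)$. Define

$$
K=\Phi(l_1,R)-\Phi(l_2,R),\qquad \Lambda=\Phi(L,r_1)-\Phi(L,r_2),\qquad \kappa=\Phi_{11}-\Phi_{12}-\Phi_{21}+\Phi_{22}\,.
$$

If $\kappa=0$, or if $L$ or $R$ is fully degenerate, the diagonal of $D$ is real. Otherwise, comparing the coefficients of $P_aYQ_b$ shows that (3) factorizes:

$$
D=D_0\big[\,cY+\Lambda YK/\kappa\,\big]\,,\qquad c=\Phi_{22}-(\Phi_{12}-\Phi_{22})(\Phi_{21}-\Phi_{22})/\kappa\,.\tag{22}
$$

Set $W=Y(D-D_0cY)$. Under (I), $W$ is the product of the Hermitian matrix $D_0Y\Lambda Y/\kappa$ and the positive matrix $K$. Under (II), the similar matrix $Y^{-1}WY$ is the product of the positive matrix $\Lambda$ and a Hermitian one. In both cases *$W$ has real eigenvalues.*

On the other hand, $W_{ij}=y_iD_{ij}$ for $i\ne j$, and ${\rm Im}W_{ii}=s_i\equiv y_id_i/e$. We may take $s_2>0$, conjugating $W$ if necessary. Choose $\vartheta$ with $\max(0,s_1,s_3)<\vartheta<s_2$, and let $n_i=|s_i-\vartheta|$. Then

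$$
\Omega\equiv\sum_{i<j}\frac{y_iy_j\,\Delta_{ij}^2}{2n_in_j}+\frac{y_ey\,\Delta_{e\mu}\Delta_{e\tau}\Delta_{\mu\tau}}{n_1n_2n_3}\ \ge\ 1\,.\tag{23}
$$

To prove this we use a continuity argument of Gershgorin type [18]. Multiply the off-diagonal part of $W$ by $\xi\in[0,1]$, and call the result $W_\xi$. On the line ${\rm Im}\,z=\vartheta$ one has $|W_{ii}-z|\ge n_i$. Expanding the determinant gives

$$
|\det(W_\xi-z)|\ge(1-\Omega)\prod_i|W_{ii}-z|\,.
$$

If $\Omega<1$, no eigenvalue crosses this line as $\xi$ varies. There is one eigenvalue above it at $\xi=0$, hence also at $\xi=1$. This contradicts the reality of the spectrum.

Take $\vartheta=s_2/8$. For $d_e=\Delta_{e\mu}=0$, eqs. (12) and (23) give

$$
\frac{d_\mu^2}{e^2}\le\frac{32}{63}\,\frac{\Delta_{\mu\tau}^2}{y}+\frac{32}{9}\,\frac{y_e}{y^2}\,\Delta_{e\tau}^2\,.\tag{24}
$$

With the limits (9), any $|d_\mu|\ge1.8\times10^{-22}\,e\,$cm gives $\Omega<0.992$. Restoring $d_e$ and $\Delta_{e\mu}$ at their experimental limits changes $\Omega$ by less than $10^{-5}$. These values of $d_\mu$ are therefore excluded.

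### 4.4 Present and future limits

Table 2 collects the results. They are obtained by inserting the limits (9), for which $S<8.1\times10^{-23}$ cm, in the formulae above. The value $\rho=\sqrt3$ covers all $\delta^{RR}$ of operator norm at most $1/2$. The corresponding limit on $|d_\tau|$ is smaller by the factor $y$, so the ceiling on it is $1.1\times10^{-23}\,e\,$cm.

| $\rho$ | 1.2 | $\sqrt3$ | 2 | 3 | 4 | any |
|---|---|---|---|---|---|---|
| $C(\rho)$ | 0.183 | 0.575 | 0.744 | 1.29 | 1.72 | 2.90 |
| smuon–stau mixing | 1.1 | 3.5 | 4.5 | 7.8 | 10.4 | 17.5 |
| three families | 1.5 | 4.7 | 6.1 | 10.9 | 15.6 | 18 (degenerate pairs) |

*Table 2: The optimal constant, and upper limits on $|d_\mu|$ in units of $10^{-23}\,e\,$cm.*

For general three-family mixing, (19) gives $|d_\mu|<1.8\times10^{-22}\,e\,$cm as long as $\rho\le4.5$.

The bounds can also be read in reverse. Suppose smuon–stau mixing produced $|d_\mu|=6\times10^{-23}\,e\,$cm, the PSI goal. Then (2) would require

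$$
{\rm BR}(\tau\to\mu\gamma)\ge4.9\times10^{-9}\,,
$$

and (13) with the present limit would require the two R slepton masses to differ by a factor of at least 2.4. A future limit ${\rm BR}(\tau\to\mu\gamma)<10^{-9}$ would lower the ceiling to $2.7\times10^{-23}\,e\,$cm.

## 5 Limits on $\delta^{LL}$ and the role of $\delta^{LR}$

### 5.1 Limits on $\delta^{LL}$

Eq. (21) also bounds the left-handed misalignment. Multiplying it by $l_a-l_b$ and using (11) gives

$$
[L,Y^2]_{ab}=-\frac{N_{ab}}{D_0\lambda_{ab}}+(l_a-l_b)E_{ab}\,.
$$

Let $g$ be the smallest eigenvalue of the matrices $G_{ab}(R)$, so that $\lambda_{ab}\ge g$. Neglect $d_e$ and assume $Z>0$. Then (10), (12) and (19) give $\|N\|^2\le2S^2(1-y^2)^2/Z$. In the lepton basis $[L,Y^2]_{ij}=(y_j^2-y_i^2)L_{ij}$, and taking norms we find

$$
m_L^2\sqrt{|\delta^{LL}_{13}|^2+|\delta^{LL}_{23}|^2}\le\frac{S}{|D_0|\,g\sqrt Z}+\frac{t\sigma\,(l_{\max}-l_{\min})}{1-y^2}\,.\tag{25}
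$$

For nearly degenerate sleptons the first term is the limit of [1], applied to the sum of the two $\tau$ decay rates. Eq. (25) extends it to all orders in $\delta^{LL}$ and $\delta^{RR}$, with no assumption about cancellations. The price is the second term, which is suppressed by $m_\mu/m_\tau$.

### 5.2 The role of $\delta^{LR}$

For general trilinear terms, $\eta Y$ is replaced by a matrix $X$ in the bino diagram, which becomes

$$
D_0\int d\nu\,(L+wM_1^2)^{-1}X\,(R+wM_1^2)^{-1}\,.
$$

Consider the contribution of the entry $X_{23}$ alone, which contains the $\delta^{LR}\delta^{RR}$ term that dominates the estimate of [1]. Its integrands for $D_{22}$ and $D_{23}$ share the positive factor $[(L+wM_1^2)^{-1}]_{22}$. Eq. (20), applied to $(R+wM_1^2)^{-1}$ and the flavour basis vectors, then gives $|D_{22}|\le t|D_{23}|$. The same holds for $X_{32}$, with L and R exchanged. If each contribution must satisfy the $\tau\to\mu\gamma$ limit separately, as in [1], these terms therefore obey a bound linear in $t$. We obtain no ceiling for them.

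If $\delta^{LR}$ may cancel against the other terms, there is no bound at all. For a light bino and decoupled higgsinos, $D\propto L^{-1}XR^{-1}$. Take

$$
L\propto\begin{pmatrix}1&ib\\-ib&1\end{pmatrix},\qquad R\propto\begin{pmatrix}1&b\\b&1\end{pmatrix},\qquad X\propto L\begin{pmatrix}-ib^2&0\\0&1\end{pmatrix}R\,.
$$

The diagonal of $X$ is proportional to $(0,\,1-b^4)$, so all the phases are flavour violating. Yet $D$ is diagonal and $d_\mu\ne0$. Some restriction on the $A$-terms is thus unavoidable.

## 6 Concluding Remarks

For the EDM generated by $\delta^{LL}$ and $\delta^{RR}$, the estimates of [1, 4] are replaced by inequalities valid at any mixing. In the $\mu$–$\tau$ sector the best constant is known for every ratio of the R slepton masses, and it never exceeds $\sqrt{m_\tau/2m_\mu}$. The values near $10^{-22}\,e\,$cm found in [4] are within a factor of two of the largest that this mechanism can give.

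Apart from the optimality statement, the mass-independent results (14), (16) and (23) use only the form (3) with a real $\Phi$, and the monotonicity of $\Phi$ in one argument. At first order in the lepton Yukawa couplings, the form (3) is unchanged by exact gaugino–higgsino mixing and by the terms not enhanced by $\tan\beta$.

It also survives the resummation of the $\tan\beta$ enhanced corrections to the lepton masses [7]. These corrections have the form (3) themselves, with a real function $\Psi$, so they replace $\Phi$ by $\Phi/(1+\Psi)$. The monotonicity must be checked again for the corrected function, and the cancellations found in [4] at low $\tan\beta$ show that it can fail. Higher orders in the left–right mixing and genuine two-loop diagrams are not included.

Two cases remain open. We have no bound when both (I) and (II) fail. We have also not proved the ceiling for three non-degenerate families with $\rho>4.5$: there we have only the weaker limit (19), and only for $\rho<16.8$.

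## A Appendix

### A.1 Loop functions

The two functions on which the amplitudes of [1] are built have the representations

$$
\begin{aligned}
g_1(x)&=\frac{1-x^2+2x\ln x}{(1-x)^3}=\int\frac{d\nu}{1+wx}\,,\\
g_2(x)&=\frac{x^2-8x+7+2(2+x)\ln x}{2(x-1)^3}=\int d\nu\,\frac{w-\frac12}{1+wx}\,.
\end{aligned}\tag{A.1}
$$

Both are checked by elementary integration. The functions $I_B$, $I_{L,R}$ and $I_2$ of [1] are divided differences of $g_1$ and $g_2$. Inserting (A.1) gives $I_B=\mu^2B$, $I_{L,R}=\mu^2h$ and $\frac12I_L+I_2=\mu^2f$, with

$$
\begin{aligned}
h(s)&=\int\frac{w\,d\nu}{(s+wM_1^2)(s+w\mu^2)}\,,\qquad f=\frac h2+\frac{M_2}{M_1}\cot^2\theta_W\,f_2\,,\\
f_2(l)&=\int\frac{w\,(w-\frac12)\,d\nu}{(l+wM_2^2)(l+w\mu^2)}\,.
\end{aligned}\tag{A.2}
$$

When all masses equal one, $B=h=1/6$ and $f_2=5/12$, in agreement with the known degenerate limit [17].

### A.2 Special regions

**Condition (I).** The function $h$ is decreasing, so it suffices to show $f_2'\le0$ under (5). Let $a=\min(M_2^2,\mu^2)/l\le5$ and $b=\max(M_2^2,\mu^2)/l$. Then

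$$
-l^3f_2'(l)=\int d\nu\,\frac{w-\frac12}{(1+5w)^2}\,k(w)\,,
$$

$$
k(w)=\left[\frac{1-(1+bw)^{-2}}{b}+\frac{a\,w^2}{(1+bw)^2}\right]\left(\frac{1+5w}{1+aw}\right)^2 .
$$

Both factors of $k$ are positive and non-decreasing. Hence $(w-\frac12)\,k(w)\ge(w-\frac12)\,k(\frac12)$, and

$$
-l^3f_2'(l)\ge k(\tfrac12)\,\frac{d(xg_2)}{dx}\bigg|_{x=5}=k(\tfrac12)\,\frac{184-114\ln5}{512}>0\,.
$$

The derivative of $xg_2$ is already negative at $x=6$. The wino term alone is therefore not monotonic when the wino and the higgsino are both much heavier than the L sleptons.

**Condition (II).** The functions $(l+wM_1^2)^{-1}$ and $(r+wM_1^2)^{-2}$ both decrease with $w$. Chebyshev's integral inequality gives

$$
-\partial_rB\ge\frac{g_1(M_1^2/l)}{l}\,J\,,\qquad J=\int\frac{d\nu}{(r+wM_1^2)^2}\,.
$$

For $\mu^2>M_1^2$, partial fractions in (A.2) give $-h'(r)<J/(\mu^2-M_1^2)$. So $\partial_r\Phi<0$ whenever

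$$
\eta\,(\mu^2-M_1^2)\;\frac{g_1(M_1^2/l)}{l}\ge1\,.
$$

By (A.1) the left side decreases with $l$, so it is enough to impose this at $l_{\max}$. Since $g_1(x)\ge1/3$ for $x\le1$, the condition stated in Section 2.2 follows.
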